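\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\LP}{\mathit{LP}}
\begin{document}

\title{How Close One Can Get to Minimum Entropy\\ when the Marginals Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $k$ marginals of an unknown joint distribution are prescribed, and that we want a distribution of least entropy that agrees with them. If the marginals concern disjoint variables and all combinations of values are allowed, this is the minimum-entropy coupling problem, which is now known to have an approximation scheme. We determine the approximability of the general problem, in which marginals may share variables and combinations may be forbidden.

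A single linear program yields a distribution that has exactly the prescribed marginals and is within $\log k$ bits of the minimum. This is asymptotically optimal. It is NP-hard to guarantee $\log k-o(1)$ bits in the presence of forbidden cells, and $\log k-O(\log\log k)$ bits for overlapping bivariate marginals alone.

When the marginals lie on a junction tree and have $N$ entries in total, we attain $O(\log\log N)$ bits in expected polynomial time, for any number of marginals. We prove a matching hardness result.
\end{abstract}

\section{Introduction and Motivations}

The marginal problem asks what can be said about a joint distribution when the laws of some groups of its variables are known. It has been studied at least since Fr\'echet \cite{Fr} and Vorob'ev \cite{Vo}. Finding the solution of largest entropy is a convex problem. We seek the solution of \emph{smallest} entropy, that is, the least random source that explains all the given laws at once.

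Algorithmic work has concentrated on the case of $k$ single variables that may be coupled in any way. This case is already NP-hard \cite{KSS,Vi}. Cicalese, Gargano and Vaccaro \cite{CGV} came within $1$ bit of the minimum for $k=2$, and within $\lceil\log k\rceil$ bits in general by merging marginals in pairs. Li \cite{Li} reduced the loss to $2$ bits for all $k$, and Compton et al.\ \cite{CKQ} reduced it to about $1.22$ bits. Compton \cite{Co} obtained an additive approximation scheme for fixed $k$, and Wang \cite{Wa} recently obtained an efficient one for arbitrary $k$.

These algorithms rely on the fact that every partial coupling can be completed. Many natural instances do not have this property. In entropic causal inference \cite{KDVH}, the simplest exogenous variable is a minimum-entropy coupling of the possible responses to a treatment. A structural assumption, such as monotonicity of the response, \emph{forbids cells} of that coupling. Similarly, tables from different surveys usually \emph{share variables}, and so do the measurement statistics that a hidden-variable model has to reproduce. In such instances a locally optimal step may leave no solution at all. Take three fair bits whose sum must be even. The best coupling of the first two makes them equal, and then the third cannot be fair. We know of no earlier approximation guarantee for this general problem.

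In this paper we show that its approximation threshold is $\log k$. Section \ref{sec:alg} gives an algorithm that loses at most $\log k$ bits, whatever the overlaps and forbidden cells. Section \ref{sec:hard} proves that, unless P${}={}$NP, this can be improved by at most $o(1)$ bits when cells may be forbidden, and by at most $O(\log\log k)$ bits when there are only overlaps. So the logarithmic loss of \cite{CGV}, which can be removed for unrestricted couplings, is the true answer for the marginal problem.

Section \ref{sec:tree} treats marginals that lie on a junction tree, as in decomposable graphical models. Here $k$ may grow with the input, and the loss is at most $3\log\log N+O(1)$ bits, where $N$ is the total number of positive entries. Under a standard complexity assumption, the order $\log\log N$ is optimal. Our hard trees are not paths, and we leave open whether a constant loss is possible on paths.

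Several ingredients come from elsewhere. For unrestricted couplings, our lower bound on the entropy is the profile bound of \cite{CKQ}; see also \cite{SY}. Matching the support of an extreme point to distinct constraints is familiar from scheduling \cite{LST}, and a comparison by relative entropy, similar to ours, gives a one-bit bound for minimum-entropy orientations \cite{CFJ}. The tree algorithm uses randomized rounding \cite{RT}. The reductions start from theorems of Chan \cite{Ch} and Raz \cite{Ra}. They use Kilian's idea \cite{Ki} of masking a Barrington program \cite{Ba}, and an exact-cover encoding in the style of \cite{ABSS}.

\section{Mathematical Preliminaries}

Logarithms are in base $2$. For any nonnegative vector $w$ we put $H(w)=\sum_x w_x\log(1/w_x)$. Then $H(w+w')\le H(w)+H(w')$. If $w$ has total weight $T$, then
\begin{equation}\label{eq:scale}
H(w/T)=\log T+H(w)/T .
\end{equation}

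\begin{definition}
An \emph{instance} consists of a finite set $\Omega$ of \emph{outcomes}, maps $f_1,\dots,f_k$ defined on $\Omega$, and rational probability distributions $\p_1,\dots,\p_k$, called \emph{marginals} or \emph{tables}, where $k\ge2$. A distribution $\lambda$ on $\Omega$ is \emph{consistent} if each $f_i$ has law $\p_i$ under $\lambda$. We write $\CC$ for the polytope of consistent distributions, and $\OPT=\min_{\lambda\in\CC}H(\lambda)$.
\end{definition}

Two forms are of main interest. With \emph{forbidden cells}, $\Omega$ is a listed subset of a product of $k$ alphabets, and $f_i$ is the $i$th coordinate. With \emph{overlapping marginals}, $\Omega$ is the full product of the alphabets of some variables, and $f_i$ is the projection onto a set $S_i$ of these variables. Every variable belongs to some $S_i$, and the input consists of the tables only. An algorithm is \emph{within $g$ bits} if, whenever $\CC\ne\emptyset$, it lists a consistent distribution of entropy at most $\OPT+g$.

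An \emph{entry} is a pair $(i,y)$ with $\p_i(y)>0$, and $N$ is the number of entries. An outcome $\omega$ \emph{meets} this entry if $f_i(\omega)=y$. We discard the outcomes with $\p_i(f_i(\omega))=0$ for some $i$. In both forms at most $N^k$ outcomes remain, and for fixed $k$ they can be listed in polynomial time. Define
\[
u(\omega)=\min_i\p_i(f_i(\omega)),\qquad
L(\lambda)=\sum_\omega\lambda(\omega)\log\frac1{u(\omega)},\qquad
\LP=\min_{\lambda\in\CC}L(\lambda).
\]

\begin{lemma}\label{lem:lower}
Every $\lambda\in\CC$ satisfies $H(\lambda)\ge L(\lambda)$. In particular, $\OPT\ge\LP$.
\end{lemma}
\begin{IEEEproof}
An outcome is at most as probable as any entry that it meets, so $\lambda(\omega)\le u(\omega)$.
\end{IEEEproof}

To keep the computations rational, put $\ell(\theta)=\lfloor 2N\log(1/\theta)\rfloor/(2N)$ and $\tilde L(\lambda)=\sum_\omega\lambda(\omega)\ell(u(\omega))$. The function $\ell$ is non-increasing and can be evaluated at rationals in polynomial time. Moreover,
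\begin{equation}\label{eq:round}
\tilde L(\lambda)\le L(\lambda)\le\tilde L(\lambda)+\frac1{2N}.
\end{equation}

\begin{definition}
A \emph{junction tree} for $S_1,\dots,S_k$ is a tree on $\{1,\dots,k\}$ in which, for each variable, the indices of the sets containing it form a subtree. Nonnegative tables $w_1,\dots,w_k$ on these sets are \emph{balanced} if, for all adjacent $i$ and $j$, the tables $w_i$ and $w_j$ have the same marginal on $S_i\cap S_j$. In particular they have the same total weight.
\end{definition}

We need the following constructive form of the classical gluing theorem \cite{Vo}.

\begin{fact}\label{fact:glue}
Balanced rational tables with at most $N$ positive entries are the marginals of a nonnegative vector supported on at most $N$ outcomes. This vector can be found in polynomial time. If all entries are multiples of $1/M$, so are its components.
\end{fact}
\begin{IEEEproof}
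Choose a positive entry at the root. Going down the tree, choose in each table a positive entry that agrees with the choice at its parent. Balance makes this possible, and by the subtree property the choices define one outcome. Give it the least of the chosen weights, and subtract that amount from the chosen entries. The tables remain balanced and at least one entry vanishes. Repeat until all vanish.
\end{IEEEproof}

\section{Approximating $\OPT$ within $\log k$ Bits}\label{sec:alg}

We now show that the bound of Lemma \ref{lem:lower} can always be attained up to $\log k$ bits.

\begin{algorithm}[ht]
\caption{Low-entropy distribution for arbitrary marginals}\label{alg:one}
\begin{algorithmic}[1]
\STATE List the outcomes, and compute $\ell(u(\omega))$ for each of them.
\STATE Return an extreme point $\lambda$ of $\CC$ that minimizes the linear function $\tilde L$.
\end{algorithmic}
\end{algorithm}

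The analysis rests on Lemma \ref{lem:vertex}, which is stated and proved in Subsection \ref{sub:vertex}.

\begin{theorem}\label{thm:alg}
Algorithm \ref{alg:one} returns a consistent distribution $\lambda$ with
\[
H(\lambda)\le\LP+\log k\le\OPT+\log k .
\]
It runs in polynomial time for forbidden cells with any $k$, and for overlapping marginals with fixed $k$.
\end{theorem}
\begin{IEEEproof}
An optimal extreme point of a linear program can be found in polynomial time. By (\ref{eq:round}), $L(\lambda)\le\LP+1/(2N)$. Every marginal has an entry of probability at least $1/N$. Since $k\ge2$, Lemma \ref{lem:vertex} gives
\[
H(\lambda)-L(\lambda)\le\log\Bigl(k-\frac{k-1}N\Bigr)\le\log k+\log\Bigl(1-\frac1{2N}\Bigr)\le\log k-\frac1{2N}.
\]
Lemma \ref{lem:lower} completes the proof.
\end{IEEEproof}

If a rational linear cost, such as a transport cost, is added to $\tilde L$, the same proof shows that entropy plus cost is minimized within $\log k$. The theorem also implies that overlaps and forbidden cells have no effect on the optimal rate.

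\begin{corollary}
Fix an instance with $\CC\neq\emptyset$. Let $\OPT_n$ be the optimum on $\Omega^n$, with each $f_i$ applied coordinatewise and with marginals $\p_i^{\otimes n}$. Then $\OPT_n=n\max_iH(\p_i)+O(\sqrt n)$.
\end{corollary}
\begin{IEEEproof}
Clearly $\OPT_n\ge n\max_iH(\p_i)$. For $\lambda\in\CC$, the number $L(\lambda^{\otimes n})$ is the expected maximum of $k$ random variables with means $nH(\p_i)$ and variances $O(n)$. Apply Theorem \ref{thm:alg}.
\end{IEEEproof}

\subsection{The analysis of Algorithm \ref{alg:one}: a lemma on extreme points}\label{sub:vertex}

\begin{lemma}\label{lem:vertex}
Every extreme point $\lambda$ of $\CC$ is supported on at most $N$ outcomes and satisfies
\[
H(\lambda)\le L(\lambda)+\log\Bigl(k-\sum_{i=2}^k\max_y\p_i(y)\Bigr).
\]
\end{lemma}
\begin{IEEEproof}
Consider the $0/1$ matrix whose rows are the entries, whose columns are the outcomes, and which records which outcome meets which entry. Since $\lambda$ is extreme, the columns in its support $\Sigma$ are linearly independent. Hence $|\Sigma|\le N$.

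For each $i\ge2$, delete the row of a most probable entry of $\p_i$. The rows of any one marginal sum to the all-ones vector, so the deleted rows are linear combinations of the remaining ones. The columns in $\Sigma$ therefore stay independent, and they contain a nonsingular $|\Sigma|\times|\Sigma|$ submatrix. A nonzero term of its determinant assigns to each $\omega\in\Sigma$ a different remaining entry that $\omega$ meets. That entry has probability at least $u(\omega)$. Consequently
\[
\sum_{\omega\in\Sigma}u(\omega)\le k-\sum_{i=2}^k\max_y\p_i(y).
\]
By Jensen's inequality, $H(\lambda)-L(\lambda)=\sum_{\omega\in\Sigma}\lambda(\omega)\log\frac{u(\omega)}{\lambda(\omega)}\le\log\sum_{\omega\in\Sigma}u(\omega)$.
\end{IEEEproof}

\subsection{Why Algorithm \ref{alg:one} works: an informal view}

The linear program prices each outcome as if it had the largest probability that its entries allow. The entropy exceeds this price only when mass is scattered over many outcomes that fall well short of that probability. An extreme point cannot scatter much. Each of its outcomes can be charged to a separate entry, and all the entries together have mass $k$.

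\section{Showing that $\log k$ is Optimal}\label{sec:hard}

Let $q$ be a prime power, let $3\le K\le q$, and fix distinct $t_1,\dots,t_K\in\F_q$. A \emph{system} has a set of vertices divided into $K$ parts, and $m$ constraints, possibly repeated. A constraint $e$ consists of one vertex $v_j$ from each part and a shift $s\in\F_q^K$. A tuple $a\in\F_q^K$ \emph{gives label $a_j$ to $v_j$}, and it \emph{satisfies} $e$ if
\[
a-s\in\{(\alpha+\beta t_1,\dots,\alpha+\beta t_K):\alpha,\beta\in\F_q\}.
\]
Let $d_v>0$ be the number of constraints containing $v$, so that $\sum_vd_v=Km$. The displayed set is a subgroup of order $q^2$ on which any two coordinates are uniform and independent. Chan's theorem on such subgroups gives the following.

\begin{fact}[{\cite[Theorem 1.1]{Ch}}]\label{fact:chan}
For fixed $q$, $K$ and $\varepsilon>0$, it is NP-hard to distinguish \emph{Yes systems}, in which some labeling of the vertices satisfies at least $(1-\varepsilon)m$ constraints, from \emph{No systems}, in which every labeling satisfies at most $2q^{2-K}m$ constraints.
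\end{fact}

The next lemma turns this gap into entropy. Its proof is in Subsection \ref{sub:core}.

\begin{lemma}\label{lem:core}
Consider a No system with $q\ge4$, and let $\eta\le1/2$. Let $\mu_v$ be a distribution on $\F_q$ for each vertex $v$. Give weights $w(e,a)\in[0,1]$, of total at least $(1-\eta)m$, to the pairs in which $a$ satisfies $e$. Suppose that, for all $v$ and $b$, the pairs that give label $b$ to $v$ have total weight at most $d_v\mu_v(b)$. Then
\[
\sum_vd_vH(\mu_v)\ge(1-\eta)\,m\,\bigl((K-2)\log q-2\bigr).
\]
\end{lemma}

We describe the marginals below by weights with a common total $T$. Probabilities are obtained by dividing by $T$. By repeating all constraints we can assume that $\eta m$ is an integer. A No system might produce an instance with $\CC=\emptyset$. This is harmless, since for fixed $k$ linear programming detects it.

\begin{theorem}\label{thm:cells}
There is a sequence $\delta_k\to0$ such that, for every sufficiently large fixed $k$, it is NP-hard to come within $\log k-\delta_k$ bits for $k$ marginals with forbidden cells.
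\end{theorem}
\begin{IEEEproof}
Let $q$ be a large prime, $K=\lfloor q^{1/3}\rfloor$, $\eta=K^2/q$ and $\varepsilon=\eta/2$. From a system we build outcomes of three kinds:
\begin{itemize}
\item a \emph{full} outcome $(e,a)$ whenever $a$ satisfies $e$ and has pairwise distinct coordinates;
\item a \emph{partial} outcome $(e,j,b)$ for each constraint $e$, each $j\le K$ and each $b\in\F_q$, which gives label $b$ to the $j$th vertex of $e$ and no label to the others;
\item a \emph{vertex} outcome $(v,b)$ for each vertex $v$ and each $b\in\F_q$.
\end{itemize}
There are $1+K+q$ maps. Each takes the value $*$ except as follows.
\begin{itemize}
\item The map $f_0$ equals $v$ on the outcomes $(v,b)$. The value $v$ has weight $d_v$.
\item For $1\le j\le K$, the map $f_j$ equals $e$ on the outcomes $(e,a)$ and $(e,j,b)$. The value $e$ has weight $1$.
\item For $b\in\F_q$, the map $g_b$ equals $v$ on the full and partial outcomes that give label $b$ to $v$, and on the outcomes $(v,b')$ with $b'\ne b$. The value $v$ has weight $d_v$.
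\end{itemize}
Distinctness of the coordinates makes $g_b$ well defined. In each marginal, $*$ receives the rest of the total weight
\[
T=m\bigl(K+1+(K-1)\eta\bigr).
\]
The maps separate the outcomes, so this is an instance with forbidden cells.

Let $w$ be any consistent weighting. By the marginal of $f_0$, each $\mu_v(b)=w(v,b)/d_v$ defines a distribution. Let $W$ be the weight of the full outcomes. By the marginals of $f_1,\dots,f_K$, every full or partial outcome has weight at most $1$, and the partial outcomes have total weight $K(m-W)$. Thus $Km+W+K(m-W)=T$, which means that $W=(1-\eta)m$. By the marginal of $g_b$, the full and partial outcomes that give label $b$ to $v$ have weight $d_v-d_v(1-\mu_v(b))=d_v\mu_v(b)$. Finally, (\ref{eq:scale}) gives
\begin{equation}\label{eq:cells}
H(w/T)\ge h+\frac1T\sum_vd_vH(\mu_v),\qquad\text{where } h=\log T-\frac1T\sum_vd_v\log d_v .
\end{equation}
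Equality holds if all full and partial outcomes have weight $0$ or $1$.

For a No system, Lemma \ref{lem:core} and (\ref{eq:cells}) yield
\[
\OPT\ge h+\frac{(1-\eta)((K-2)\log q-2)}{K+1+(K-1)\eta}=h+\log q-O(q^{-1/3}\log q).
\]

For a Yes system, take a labeling that satisfies at least $(1-\eta/2)m$ constraints. Adding $\beta t_j$ to all labels in part $j$, for every $j$, does not change which constraints are satisfied. Two given labels in a constraint coincide for exactly one $\beta$. So, for some $\beta$, at most $\binom K2m/q\le\eta m/2$ constraints contain a repeated label. Call the resulting labeling $x$.

Choose exactly $(1-\eta)m$ satisfied constraints without repeated labels, and give weight $1$ to their full outcomes under $x$. For every other constraint, give weight $1$ to its $K$ partial outcomes under $x$. Give weight $d_v$ to $(v,x_v)$. This weighting is consistent and has entropy $h$ after normalization, so $\OPT\le h$.

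Given $k$, take the largest prime $q$ with $1+K+q\le k$, and pad with constant maps. The prime number theorem gives $\log q=\log k-o(1)$.
\end{IEEEproof}

With overlaps alone there is a further obstacle. A table that imposes a relation on some variables must also state their joint law, and the reduction does not know that law. We therefore impose each relation through a cycle of tables, none of which reveals anything about the labeling.

\begin{fact}[\cite{Ba}]\label{fact:bar}
Fix a $5$-cycle $\sigma$ in the symmetric group $\mathfrak S_5$. For a Boolean formula $\varphi$ of fan-in $2$ and depth $d$, one can construct a product of at most $4^d$ factors that equals $\sigma^{\varphi}$ on every input. Each factor is an element of $\mathfrak S_5$ that depends on one input bit.
\end{fact}

\begin{theorem}\label{thm:overlap}
There is a constant $C$ such that, for every sufficiently large fixed $k$, it is NP-hard to come within $\log k-C\log\log k$ bits for $k$ overlapping marginals. This holds even if every marginal is bivariate.
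\end{theorem}
\begin{IEEEproof}
Take $q=2^r$, $K=r$ and $\eta=\varepsilon=1/r$, with $r$ large, and put $T=(K+1)m$. The basic variables are these:
\begin{itemize}
\item $O$, which is either a constraint, with weight $1$ each, or a vertex $v$, with weight $d_v$;
\item $V_1,\dots,V_K$, where $V_j$ is the vertex of part $j$ that $O$ contains or equals, and is $*$ if there is none;
\item bits $B,A_0,\dots,A_{Kr}$, and an element $U\in\mathfrak S_5$.
\end{itemize}
We prescribe the tables of the pairs $(O,V_j)$ accordingly. We read the word $(A_i\oplus B)_i$ as a flag $F\in\{0,1\}$ followed by a tuple $Z\in\F_q^K$, written in an $\F_2$-basis. No table will contain this word.

Define the following Boolean \emph{tests}. The test $\varphi_{j,b}$ holds if $O$ is a constraint and $Z_j=b$, or if $O$ is a vertex of part $j$ and $Z_j\ne b$. The test $\varphi_*$ holds if $O$ is a constraint, $F=1$, and $Z$ satisfies $O$. We want to enforce
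\begin{equation}\label{eq:tests}
\Pr\{V_j=v,\ \varphi_{j,b}=1\}=d_v/T\quad(v\text{ in part }j),\qquad \Pr\{\varphi_*=1\}=(1-\eta)m/T .
\end{equation}
We have $\Pr\{V_j=v\}=2d_v/T$, and $\varphi_{j,b}=0$ when $V_j=*$. Hence (\ref{eq:tests}) specifies the law of each pair $(V_j,\varphi_{j,b})$, as well as that of $\varphi_*$.

Satisfying a constraint is a conjunction of at most $Kr$ parity conditions, whose constant terms depend on $O$. So every test is a formula of depth $O(\log r)$ in $B$, the $A_i$, and some bits determined by $O$. By Fact \ref{fact:bar}, each test $\varphi$ satisfies an identity
\[
\gamma_1(O,C_1)\cdots\gamma_s(O,C_s)=\sigma^\varphi,\qquad s=r^{O(1)},\quad C_t\in\{B,A_0,\dots,A_{Kr}\}.
\]
For each test introduce a new bit $Y$ and new variables $U_1,\dots,U_s\in\mathfrak S_5$, and write $U_0=U$. Prescribe the following tables.
\begin{itemize}
\item For $1\le t\le s$, a table on $(O,C_t,U_{t-1},U_t)$. Its first three variables are independent, $O$ has its given law, $C_t$ and $U_{t-1}$ are uniform, and $U_t=U_{t-1}\gamma_t(O,C_t)$.
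\item A table on $(V_j,Y,U,U_s)$, with $V_j$ omitted for $\varphi_*$. Here $(V_j,Y)$ has the law specified by (\ref{eq:tests}), $U$ is uniform and independent of it, and $U_s=U\sigma^Y$.
\end{itemize}
There are $2^rr^{O(1)}$ tables in all.

Under any consistent distribution, $U\sigma^\varphi=U_s=U\sigma^Y$ almost surely. So $Y=\varphi$, and (\ref{eq:tests}) holds. For $v$ in part $j$, let $\mu_v$ be the law of $Z_j$ given $O=v$. For $a$ satisfying $e$, put $w(e,a)=T\Pr\{O=e,F=1,Z=a\}\le1$. These weights total $(1-\eta)m$. By (\ref{eq:tests}), the event that $O$ is a constraint containing $v$ and $Z_j=b$ has weight $d_v\mu_v(b)$. For a No system, Lemma \ref{lem:core} now shows that the entropy is at least
\[
H(O)+H(Z\mid O)\ge H(O)+\frac{(1-1/r)(r^2-2r-2)}{r+1}\ge H(O)+r-4 .
\]

For a Yes system, take a labeling $x$ that satisfies at least $(1-\eta)m$ constraints. Let $Z_j=x_{V_j}$, with $x_*=0$. Let $F=1$ precisely when $O$ is one of $(1-\eta)m$ chosen satisfied constraints. Then $(F,Z)$ is a function of $O$, and (\ref{eq:tests}) holds. Draw $B$ and $U$ uniformly, independently of each other and of $O$. This determines all other variables. Every $C_t$ is uniform and independent of $O$, and every $U_t$ is uniform and independent of $(O,B)$. Thus all tables are met, and $\OPT\le H(O)+1+\log120<H(O)+8$.

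The gap exceeds $r-12$. To obtain bivariate marginals, replace each table by a new variable ranging over its entries, and prescribe the joint law of this variable with each of the at most four variables of the table. This preserves $\OPT$. Finally, take the largest $r$ for which at most $k$ tables are used, and pad with constant variables.
\end{IEEEproof}

\subsection{The proof of Lemma \ref{lem:core}}\label{sub:core}

\begin{IEEEproof}
For a satisfying pair $(e,a)$ put $P(e,a)=\prod_j\mu_{v_j}(a_j)$. Label the vertices independently according to the $\mu_v$. The expected number of satisfied constraints is $\sum P(e,a)$, so this sum is at most $2q^{2-K}m$. Let $W\ge(1-\eta)m\ge m/2$ be the total weight. The hypothesis on the weights and Jensen's inequality give
\[
\sum_vd_vH(\mu_v)\ge\sum_{e,a}w(e,a)\log\frac1{P(e,a)}
\ge W\log\frac{W}{\sum_{e,a}w(e,a)P(e,a)}\ge W\log\frac{q^{K-2}}4 .
\]
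\end{IEEEproof}

\section{Extending the Results to Many Marginals on a Tree}\label{sec:tree}

In this section the marginals lie on a given junction tree, and $k$ is part of the input. Since $N\ge k$, the loss $\log k$ could be of order $\log N$. The tree allows an exponentially smaller loss, because by Fact \ref{fact:glue} every partial solution can be completed.

\begin{algorithm}[ht]
\caption{Low-entropy distribution on a junction tree}\label{alg:two}
\begin{algorithmic}[1]
\STATE Find an extreme point $\lambda$ of $\CC$ that minimizes $\tilde L$. If $N<16$, return $\lambda$.
\STATE Set $D=\lceil\log N\rceil$ and $M=4D^3$.
\STATE Independently for each $\omega$ in the support of $\lambda$, round $(1-1/D)\lambda(\omega)$ up or down to a multiple $y_\omega$ of $u(\omega)/M$, preserving the mean.
\STATE Repeat line 3 until (i) no marginal of $y$ exceeds the prescribed one at any entry, (ii) $\sum y_\omega\ge1-2/D$, and (iii) $\sum y_\omega\ell(u(\omega))\le\tilde L(\lambda)+1$.
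\STATE Subtract the marginals of $y$ from the tables. Glue the remainder into a vector $y'$ by Fact \ref{fact:glue}, and return $y+y'$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:tree}
For any number of marginals on a junction tree, Algorithm \ref{alg:two} runs in expected polynomial time and returns a consistent distribution of entropy at most
\[
\OPT+3\log\lceil\log N\rceil+7 .
\]
Its first line alone is deterministic and is within $\log k$ bits.
\end{theorem}
\begin{IEEEproof}
We first carry out line 1 without listing $\Omega$. Let $\theta$ range over the at most $N$ distinct probabilities of entries. For each $\theta$, introduce a balanced family of tables $w^\theta$ that vanishes wherever the prescribed probability is less than $\theta$. Write $|w^\theta|$ for its total weight. Minimize $\sum_\theta|w^\theta|\ell(\theta)$ subject to $\sum_\theta w^\theta_i=\p_i$ for all $i$. This linear program has polynomial size.

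Grouping the outcomes by the value of $u$ turns any $\lambda\in\CC$ into a feasible point of value $\tilde L(\lambda)$. Conversely, gluing $w^\theta$ produces only outcomes with $u(\omega)\ge\theta$. An optimal solution therefore gives a minimizer of $\tilde L$ supported on at most $N^2$ outcomes. Running Algorithm \ref{alg:one} on these outcomes gives the required extreme point. The bound $\log k$ follows as in Theorem \ref{thm:alg}. Also, $\tilde L(\lambda)\le\OPT\le H(\lambda)\le\log N$, which settles the case $N<16$.

Now let $N\ge16$. We have $\operatorname{Var}y_\omega\le u(\omega)\lambda(\omega)/M$. Fix an entry of probability $p$. The sum of the $y_\omega$ that meet it has mean $(1-1/D)p$ and variance at most $p^2/M$. Each term deviates from its mean by at most $p/M$. By Bernstein's inequality, the sum exceeds $p$ with probability at most $\exp(-3M/(8D^2))\le N^{-2}$. So (i) fails with probability at most $1/N$.

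The sum in (ii) has variance at most $1/M$. Since $u\,\ell(u)\le1$, the sum in (iii) has variance at most $\tilde L(\lambda)/M\le D/M$. By Chebyshev's inequality, (ii) and (iii) fail with probabilities at most $D^2/M$ and $D/M$. Each trial thus succeeds with probability greater than $1/2$.

By (i), the remainder in line 5 is nonnegative. It is also balanced, so $y+y'$ is consistent. Every positive $y_\omega$ is at least $u(\omega)/M$, and (iii) gives
\[
H(y)\le\sum_\omega y_\omega\log\frac M{u(\omega)}\le\OPT+2+\log M .
\]
The vector $y'$ has mass $\eta\le2/D$ on at most $N$ outcomes. Hence $H(y')\le\eta\log(N/\eta)\le3$. Adding the two bounds proves the claim.
\end{IEEEproof}

Both guarantees have the right order. To prove it we use Label Cover.

\begin{fact}[\cite{Ra,Fe}]\label{fact:lc}
There is $\gamma\in(0,1]$ with the following property. For any $t$, a 3SAT formula of size $n$ can be transformed in time $n^{O(t)}$ into a bipartite graph with left degree $3^t$ and right degree $5^t$, together with a map $\pi_e:\Sigma_1\to\Sigma_2$ for each edge $e$, where $|\Sigma_1|=7^t$ and $|\Sigma_2|=2^t$. A labeling satisfies $e$ if $\pi_e$ sends the label of its left end to that of its right end. If the formula is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than a $2^{-\gamma t}$ fraction of them.
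\end{fact}

We restate this as a covering problem. An \emph{object} is a pair $(e,b)$ with $b\in\Sigma_2\cup\{*\}$, and $m$ now denotes the number of objects. For a left vertex $x$ and $a\in\Sigma_1$, and for a right vertex $y$ and $b\in\Sigma_2$, define the \emph{blocks}
\[
[x,a]=\{(e,\pi_e(a)):e\ni x\},\qquad [y,b]=\{(e,b'):e\ni y,\ b'\ne b\}.
\]
Their \emph{colors} are $a$ and $b$, with the two alphabets taken disjoint. Number the colors $1,\dots,R$, where $R=7^t+2^t$. Blocks of one color are disjoint, and each has at most $10^t$ objects. If a labeling satisfies all edges, the blocks that it selects cover every object exactly once. The next lemma is a robust converse. It is proved in Subsection \ref{sub:cover}.

\begin{lemma}\label{lem:cover}
Let the formula be unsatisfiable and let $t$ be sufficiently large. Let $z_{o,c}\ge0$ vanish unless object $o$ lies in a block of color $c$, and suppose that $\varepsilon_o=1-\sum_cz_{o,c}\ge0$. Suppose also that $z_{o,c}-z_{o',c}\le\varepsilon_{o'}$ whenever $o$ and $o'$ share a block of color $c$. Then
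\[
\frac1m\sum_o\Bigl(2^{8t}\varepsilon_o+\sum_cz_{o,c}\log\frac1{z_{o,c}}\Bigr)\ge\frac{\gamma t}4 .
\]
\end{lemma}

\begin{theorem}\label{thm:treehard}
There is $c_0>0$ for which the following hold for marginals on a junction tree.
\begin{enumerate}
\item For every sufficiently large fixed $k$, it is NP-hard to come within $c_0\log k$ bits.
\item No polynomial-time algorithm comes within $c_0\log\log N$ bits for all large $N$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. The same holds for randomized algorithms, with bounded-error probabilistic time in place of $\mathrm{DTIME}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Let $M=2^{2^{8t}}$. All tables will have total weight $4m$.

Most tables are of the following type. Let $G$ be a tuple of variables whose values have positive integer weights, and declare some values \emph{open}. The \emph{filter on $G$} is a table on $G$ and a new \emph{tag} variable. Each open value $g$ has an entry $(g,0)$ of weight $1$. All the remaining weight of each value $g$, open or not, is cut into entries $(g,1),(g,2),\dots$ of weight $1/M$.

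The main variables are an object $O$ and bits $X_0,\dots,X_R$. We say that there is a \emph{jump at $c$} if $(X_{c-1},X_c)=(0,1)$. The tables are these.
\begin{itemize}
\item For each color $c$, the \emph{main table} is a filter on $(O,X_{c-1},X_c)$ in which every value has weight $1$. The values $(o,0,0)$ and $(o,1,1)$ are open. The value $(o,0,1)$ is open if $o$ lies in a block of color $c$. No other value is open.
\item The two \emph{end tables} are filters on $(O,X_0)$ and $(O,X_R)$ in which every value has weight $2$. The open values are $(o,0)$ in the first and $(o,1)$ in the second.
\item For each color $c$, fix a permutation of the objects that acts as one cycle on each block of color $c$ and fixes the other objects. For each of its first $10^t$ powers $\rho$, introduce a variable $Q$, equal to $O$ if there is a jump at $c$ and to $\rho^{-1}(O)$ otherwise. A table on $(O,X_{c-1},X_c,Q)$, with entries of weight $1$, imposes this relation. Every value of $Q$ then has weight $4$. Add a filter on $Q$ with all values open.
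\end{itemize}
Arrange the main tables in a path, with the end tables at its ends. Attach each table that defines a $Q$ to its main table, and attach the filter on $Q$ to it. This is a junction tree, and the tables are balanced. For large $t$ there are $k\le2^{7t}$ tables, and $N\le4mMk$.

Call an outcome \emph{solid} if all its tags are $0$. A solid outcome has $X_0=0$ and $X_R=1$, and its bits never decrease. So it has exactly one jump, at a color in which its object lies in a block. In a consistent weighting, every other outcome has weight at most $1/M$. Put $h=\log(4m)+\frac34\log M$.

Suppose that the formula is satisfiable, and take an exact cover by blocks. For each object, give weight $1$ to the solid outcome that jumps at the color of its covering block. This exceeds no entry. Only the filters on $Q$ need checking. The entry $(o,0)$ of such a filter is used by $o$ if $o$ jumps at $c$, and by $\rho(o)$ if $\rho(o)$ does not. Exactly one of these occurs, since $o$ and $\rho(o)$ are equal or share a block of color $c$. The remaining tables are balanced, have total weight $3m$, and consist of multiples of $1/M$. Fact \ref{fact:glue} and (\ref{eq:scale}) give $\OPT\le h$.

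Suppose that the formula is unsatisfiable, and take any consistent weighting $w$. Let $z_{o,c}$ be the weight of the solid outcomes with object $o$ and a jump at $c$. The first end table gives $\varepsilon_o=1-\sum_cz_{o,c}\ge0$. The filter on $Q$ gives
\[
z_{o,c}+\bigl(1-\varepsilon_{\rho(o)}-z_{\rho(o),c}\bigr)\le1 .
\]
As $\rho$ varies, $\rho(o)$ runs through the whole block of $o$. So Lemma \ref{lem:cover} applies. The outcomes that are not solid have total weight $3m+\sum_o\varepsilon_o$, and each solid outcome has weight at most its $z_{o,c}$. Hence
\[
H\Bigl(\frac w{4m}\Bigr)\ge\log(4m)+\frac1{4m}\Bigl[\Bigl(3m+\sum_o\varepsilon_o\Bigr)\log M+\sum_{o,c}z_{o,c}\log\frac1{z_{o,c}}\Bigr]\ge h+\frac{\gamma t}{16}.
\]

For the first statement take $t=\lfloor(\log k)/7\rfloor$, and pad with constant variables. For the second take $t=\lfloor(\log\log n)/8\rfloor$. Then $M\le n$, the reduction takes time $n^{O(\log\log n)}$, and $\log\log N=O(t)$.
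\end{IEEEproof}

\subsection{The proof of Lemma \ref{lem:cover}}\label{sub:cover}

\begin{IEEEproof}
All terms of the sum are nonnegative. Call an edge \emph{tight} if each of its $2^t+1$ objects has $\varepsilon_o\le2^{-6t}$. If more than a tenth of the edges are not tight, the terms $2^{8t}\varepsilon_o$ alone have average at least $2^t/20$, and we are done. So assume that at least nine tenths of the edges are tight. Put $\xi=2^{-3t}\ge R\,2^{-6t}$ and $\theta=2^{-\gamma t/2}\ge4\xi$.

For a block $J$ of color $c$, let $z_J=\max_{o\in J}z_{o,c}$. By hypothesis,
\begin{equation}\label{eq:block}
z_J-\varepsilon_o\le z_{o,c}\le z_J\qquad(o\in J).
\end{equation}
Thus every object $o$ of a tight edge satisfies $|\sum_{J\ni o}z_J-1|\le\xi$.

Fix a tight edge $e=(x,y)$. Write $\beta_b=z_{[y,b]}$ and $\alpha_b=\sum_{a:\pi_e(a)=b}z_{[x,a]}$. The objects $(e,*)$ and $(e,b)$ give
\[
\Bigl|\sum_b\beta_b-1\Bigr|\le\xi,\qquad|\alpha_b-\beta_b|\le2\xi .
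\]
In particular, $\sum_b\alpha_b$ and $\sum_b\beta_b$ are positive and at most $2$. Let $s_e$ be the sum of those $\beta_b$ that are at least $\theta$.

Label the vertices independently, giving label $a$ to $v$ with probability proportional to $z_{[v,a]}$, and arbitrarily if these numbers all vanish. The tight edge $e$ is satisfied with probability at least $\frac14\sum_b\alpha_b\beta_b\ge\theta s_e/8$. No labeling satisfies more than a $\theta^2$ fraction of the edge set $E$. Therefore
\begin{equation}\label{eq:heavy}
\sum_{e\text{ tight}}s_e\le8\theta|E| .
\end{equation}

Let $o=(e,b)$ be any object of a tight edge. It lies in every block $[y,b']$ with $b'\ne b$. The values $\beta_{b'}<\theta$ with $b'\neq b$ sum to at least $1-\xi-s_e-\theta$. By (\ref{eq:block}), the corresponding numbers $z_{o,b'}$ are less than $\theta$ and sum to at least $1-2\xi-\theta-s_e$. Hence
\[
\sum_cz_{o,c}\log\frac1{z_{o,c}}\ge(1-2\xi-\theta-s_e)\log\frac1\theta .
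\]
All edges have the same number of objects. By (\ref{eq:heavy}), the average of the left side over all objects is at least $(0.9-2\xi-9\theta)\,\gamma t/2$. This exceeds $\gamma t/4$ for large $t$.
\end{IEEEproof}

\appendix[Two numerical examples]

Let $\p_1=(0.5,0.3,0.2)$ and $\p_2=(0.4,0.4,0.2)$, and forbid the diagonal cells. The consistent distributions are
\[
\begin{pmatrix}0&s&0.5-s\\0.6-s&0&s-0.3\\s-0.2&0.4-s&0\end{pmatrix},\qquad 0.3\le s\le0.4 .
\]
Here $L=s\log\frac52+(0.6-s)\log\frac{10}3+0.4\log5$, so $\LP\approx1.805$. Algorithm \ref{alg:one} returns $s=0.4$, with entropy about $2.122$. The other extreme point has entropy about $2.171$, so the output is optimal.

Next let $k=2^r-1$. Let $\Omega$ consist of the words $(\langle a,x\rangle)_{a\in\F_2^r\setminus\{0\}}$ with $x\in\F_2^r$, and let every marginal be a fair bit. For $r=2$ this is the parity example of the introduction. Consistency forces all nontrivial Fourier coefficients of the law of $x$ to vanish, so $x$ is uniform. Thus $\OPT=r$ and $\LP=1$, and Lemma \ref{lem:vertex} holds with equality.

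\end{document}
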